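\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,upgreek}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gh}{\mathrm{gh}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\CFT}{\mathrm{CFT}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\sd}{\mathsf{d}}
\DeclareMathOperator*{\Res}{Res}

\title{Matching long string correlators on AdS$_3\times$S$^3\times$T$^4$ to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this work, we match the three point correlators of long strings on AdS$_3\times$S$^3\times$T$^4$ with those of the deformed symmetric orbifold at every order of conformal perturbation theory. The matching was conjectured by Yu and Peng. It had been checked at the zeroth order and, for one family of correlators, at the second order. Our derivation covers both parities of the spectral flow, the NS and R sectors, and arbitrary excitations. We first write the residues of the exact string correlators as integrals over rational maps. A null state of the critical superstring then lets us insert the transverse supercurrent at each extra ramification point, at the cost of a total derivative. After triality, this insertion is precisely the marginal operator proposed by Eberhardt. With the usual prescription of dropping total derivatives, the two sides agree, including their normalization, for a single value of the deformation parameter.
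\end{abstract}

\section{Introduction}

With $k$ units of NS-NS flux and no R-R flux, string theory on AdS$_3\times$S$^3\times$T$^4$ has a solvable worldsheet description \cite{GKS,MO1,MO3}. At $k=1$ its dual is the symmetric orbifold of T$^4$ \cite{EGG1,EGG2}. For larger $k$ there is a continuum of long strings, which is reproduced by a symmetric orbifold whose seed theory contains a linear dilaton \cite{SW,EG}. It was proposed in \cite{Eb} (see also \cite{BGKM}) that the perturbative string is dual to this orbifold, deformed by a marginal operator of twist 2. As in Liouville theory, the $m$-th order of conformal perturbation theory gives the residue of a correlator at its $m$-th pole in the total momentum. The proposal is tested by comparing these residues.

For the bosonic string the comparison is well developed. The exact three point function of spectrally flowed operators \cite{DE,BIK} was matched up to the fourth order in \cite{Eb}. Residues of any order were then obtained from free fields near the boundary \cite{HS,KSS,KS} and from the Knizhnik-Zamolodchikov equations \cite{IKT0}. Very recently, all flowed correlators on the sphere were expressed through unflowed ones \cite{IKT1,IKT2} (see also \cite{MRS}).

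Much less is known for the superstring. Yu and Peng \cite{YP} constructed the lowest long string operators, matched their three point correlators at the order $m=0$, and conjectured that the matching persists to all orders. Yu \cite{Yu} treated $m=2$ for three NS ground states with odd spectral flow, using identities of covering maps that were verified by computer. Near-boundary superstring correlators were studied in \cite{Sri}, and were computed in closed form for the NS sector in \cite{KMS}, where the comparison with the dual CFT is schematic. The difficulty is that the two sides have different integrands. At order $m$ the CFT integrand contains up to $m$ supercurrents of the compact theory, while the string integrand for three ground states contains none.

In this work we show that the two integrands differ by a total derivative, for every $m$ and every triple of long strings. The precise statement is \eqref{main}. It gives the conjectured equality of residues \eqref{match} and determines the deformation parameter \eqref{mu}. The perturbative integrals diverge when marginal operators collide, so they need a prescription. As in \cite{Yu}, we define them by dropping total derivatives. This is a choice of contact terms, and it enters only in passing from \eqref{main} to \eqref{match}.

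The mechanism has a relative in flat space. There the transverse supercurrent sits at the interaction points of light-cone diagrams \cite{Man}, and it becomes the twist 2 vertex of matrix string theory \cite{DVV}. One relates these diagrams to covariant amplitudes by moving the picture changing operators to the interaction points and using charge conservation \cite{ADP,BIM}. We borrow the second step. The first is not available, since a three point correlator has at most one picture changing operator while $m$ is arbitrary. Its role is taken over by a null state.

The plan of the paper is the following. In section \ref{sec:ops}, we write the physical operators in terms of free fields. In section \ref{sec:corr}, we bring the residues of their correlators to a light-cone form. In section \ref{sec:cft}, we identify the marginal operator, match the two sides and work out two examples. Section \ref{sec:disc} lists some open problems. The residues of the bosonic three point function are derived in appendix \ref{app}.

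\section{Physical operators and free fields}\label{sec:ops}

In this section, we label the physical operators by states of a transverse theory. We follow the conventions of \cite{YP} and display only the left-movers. The symbol $|\cdots|^2$ denotes the product with the right-moving counterpart. The symbol $\doteq$ denotes equality up to a constant phase, which drops out of $|\cdots|^2$.

\subsection{The free field realization}

The AdS$_3$ part of the worldsheet theory consists of bosonic currents $j^A$ at level $k+2$ and three decoupled fermions $\psi^A$. The Wakimoto representation of the currents is
\begin{equation}
j^+=\beta_B,\qquad j^3=\beta_B\gamma+\cP,\qquad j^-=\beta_B\gamma^2+2\gamma\cP-(k+2)\partial\gamma\,,
\end{equation}
where $\cP=-\sqrt{k/2}\,\partial\varphi$. With $e_\ell=e^{\sqrt{2/k}\,\ell\varphi}$, the OPEs are
\begin{equation}
\beta_B(z)\gamma(0)\sim-\frac1z,\qquad \cP(z)\cP(0)\sim-\frac{k}{2z^2},\qquad \cP(z)e_\ell(0)\sim\frac{\ell}{z}\,e_\ell(0)\,,
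\end{equation}
and $e_\ell$ has weight $-\ell(\ell+1)/k$. The spectrally flowed primaries with $w\geq1$ are \cite{KSS}
\begin{equation}\label{V}
V^w_{j,h}(x)=a^{\,j-\fm-1}\,\delta_w(\gamma-x)\,e_\ell\,,\qquad \ell=j-1+\frac{kw}{2},\qquad h=\fm+\frac{(k+2)w}{2}\,.
\end{equation}
Here $\delta_w$ sets the first $w$ Taylor coefficients of $\gamma-x$ to zero and $a$ is the next coefficient. Thus $\gamma=x+at^w+\cdots$, where $t$ is the distance from the insertion point. For generic $j$, the Fock space built on \eqref{V} is isomorphic to the flowed representation.

Worldsheet supersymmetry becomes manifest in the variables $\rho,\theta,\lambda,\beta$ defined by
\begin{equation}\label{frame}
\psi^+=-\rho,\qquad \psi^3=\lambda-\gamma\rho,\qquad \psi^-=-k\theta+2\gamma\lambda-\gamma^2\rho,\qquad \beta_B=\beta+\frac2k\rho\lambda\,.
\end{equation}
They are again free, with $\beta(z)\gamma(0)\sim-1/z$, $\rho(z)\theta(0)\sim1/z$ and $\lambda(z)\lambda(0)\sim-k/(2z)$. The supercurrent is
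\begin{equation}\label{G}
G=\rho\,\partial\gamma+G^\perp-\beta\theta\,,\qquad G^\perp=-\frac2k\big(\lambda\cP-\partial\lambda\big)+G(\mathrm S^3\times \mathrm T^4)\,.
\end{equation}
This is the supersymmetric Wakimoto representation, see e.g.\ section 2.2 of \cite{KMS}. We refer to $(\varphi,\lambda)$ together with S$^3\times$T$^4$ as the transverse theory. It has $c=12$.

Throughout the paper, ``charge'' means the number of $\theta$'s minus the number of $\rho$'s. The three terms of $G$ have charges $-1,0,1$. We write $\Theta_n$ for the bosonized exponential of charge $n$, so that $\Theta_1=\sqrt k\,\theta$, $\Theta_{-1}=\rho/\sqrt k$ and $\Theta_n(z)\Theta_{n'}(0)\doteq z^{nn'}\Theta_{n+n'}+\cdots$.

\subsection{Physical operators}

Let the picture number be $-\epsilon$, with $\epsilon=1$ in the NS sector and $\epsilon=\frac12$ in the R sector. Consider the states $\delta_w(\gamma-x)\Theta_{w-1+\epsilon}F$, where $F$ is a transverse state depending on the remaining Taylor coefficients of $\gamma$ and of $\theta=O(t^{w-1+\epsilon})$. The modes $L_{n>0}$ and $G_{r\geq0}$ preserve this class of states. By \eqref{G}, $L_n$ shifts the coefficient of $t^{w+n}$ in $\gamma$ by $wa$, and $G_r$ shifts the coefficient of $t^{w+r-1/2}$ in $\theta$ by $wa$. Since $a\neq0$, these modes act freely and transitively on all coefficients other than $a$.

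The physical state conditions therefore determine $F$ from its value at $\gamma=x+at^w$, $\theta=0$. This value is restricted only by the mass-shell condition and the GSO projection. For each allowed transverse state $v$ with momentum $\ell$ we obtain a physical operator
\begin{equation}\label{O}
O_v^{(-\epsilon)}=e^{-\epsilon\phi_\gh}\,\delta_w(\gamma-x)\,\Theta_{w-1+\epsilon}\,(\sqrt k\,wa)^{1-\epsilon}\,a^{\ell-H}\,v^\natural+(\text{higher charge})\,.
\end{equation}
The notation $v^\natural$ means that $v$ is inserted in the local coordinate
\begin{equation}\label{tau}
\tau=\big((\gamma-x)/a\big)^{1/w}=t+O(t^2)\,,
\end{equation}
and $H$ is the space-time weight. If the weight of $v$ exceeds that of $e_\ell$ by $\Delta$, the mass-shell condition reads
\begin{equation}\label{H}
H=\frac{j(1-j)}{kw}+\frac{kw}{4}+\frac{\Delta-\frac12}{w}\,.
\end{equation}
This is the DDF description of long strings \cite{EG} in another form. The term of lowest charge in the picture changing operator is $e^{\phi_\gh}\rho\,\partial\gamma$. It lowers $\epsilon$ by one and produces a factor $\sqrt k\,wa$, so \eqref{O} also holds in picture $0$.

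\subsubsection*{The lowest operators}

The operators of \cite{YP} are all of the form \eqref{O}, with the states $v$ listed in table \ref{tab}.
\begin{table}[!ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}\hline
Sector & Operator & Transverse state $v$\\ \hline
NS, $w$ odd & $\mathbf 1^w_\psi V^w_{j,h}$ & $e_\ell$\\ \hline
NS, $w$ even & $\mathbf 1^w_\psi V^w_{j,h}\,\mathcal F$ & $\mathcal F e_\ell$\\ \hline
NS, $w$ even & $\alpha_-\psi^{-,w}V^w_{j,h+1}+\alpha_3\psi^{3,w}V^w_{j,h}+\alpha_+\psi^{+,w}V^w_{j,h-1}$ & $kw\,\lambda e_\ell$\\ \hline
R & $G_0\big(\mathbf S^w_{+\cdots}V^w_{j,h}\big)$ & $(\sqrt k\,w)^{-1/2}G_0^\perp(\mathcal S e_\ell)$\\ \hline
\end{tabular}
\caption{The lowest operators, up to phases. Here $\mathcal F$ is a fermion of S$^3\times$T$^4$, $\mathcal S$ is a transverse spin field, and a superscript $w$ denotes spectral flow.}\label{tab}
\end{table}
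The entries are obtained as follows.
\begin{itemize}
\item For $x=0$, the flowed fermion vacuum $\mathbf 1^w_\psi$ is characterized by $\psi^\mp=O(t^{\pm w})$ and $\psi^3=O(1)$. Since $\gamma=O(t^w)$, \eqref{frame} shows that it equals $\Theta_w$. In the same way, $\mathbf S^w_{+\cdots}\doteq\Theta_{w-1/2}\,\mathcal S$.
\item In the third row, \eqref{frame} turns the operator into $V^w_{j,h}$ times the flowed image of
\begin{equation}
-(\alpha_-+\alpha_3+\alpha_+)\,a\rho+(2\alpha_-+\alpha_3)\lambda-k\alpha_-a^{-1}\theta\,.
\end{equation}
We use the polarization $(\alpha_-,\alpha_3,\alpha_+)=(j+\frac{kw}2,-2j,j-\frac{kw}2)$, for which the first term vanishes. Any other physical polarization is a multiple of this one plus a spurious one.
\end{itemize}

\section{Residues of superstring correlators}\label{sec:corr}

We now study the correlator $\mathcal M_3=C_{S^2}\langle\prod_{i=1}^3c\bar c\,O_{v_i}(x_i;z_i)\rangle$, where $C_{S^2}$ normalizes the string path integral. The pictures obey $\sum_i\epsilon_i=2$. The poles of interest are at
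\begin{equation}\label{poles}
\cJ\equiv j_1+j_2+j_3=2-\frac k2+\frac{mk}{2}\,,\qquad 2d-2=m+\sum_i(w_i-1)\,,
\end{equation}
with $m\geq0$ and $d$ an integer. We assume that no $w_i$ exceeds the sum of the other two by more than one.\footnote{Otherwise the string correlator vanishes \cite{MO3}, and so does the integral in \eqref{resB}. Indeed, take $z_i=x_i=(0,1,\infty)$ and $w_3$ largest. Adding a multiple of $z^{w_1}(z-1)^{w_2+1}$ to $\gamma$ shifts $a_1$ and fixes $a_2$, $a_3$ and the finite poles, so the $a_1$ integral is scaleless.}

\subsection{Integrals over rational maps}

Let $\cH_m$ be the space of degree $d$ maps
\begin{equation}\label{map}
\gamma(z)=\gamma_\infty+\sum_{r=1}^d\frac{\Pi_r}{z-u_r}\,,\qquad \gamma(z)=x_i+a_i(z-z_i)^{w_i}+\cdots\quad\text{near }z_i\,.
\end{equation}
It has dimension $m$. A generic map has $m$ further simple ramification points $\zeta_b$, near which $\gamma=\xi_b+a_b(z-\zeta_b)^2+\cdots$. We let the index $s$ run over both the $z_i$ and the $\zeta_b$, and at the latter we set $w_s=2$, $\ell_s=0$ and $H_s=1$. We also write $\Pi=\prod_r\Pi_r$. For a divisor $B=\sum_p B_p[p]$ we define
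\begin{equation}
E(B)=\prod_{p<p'}(p-p')^{B_pB_{p'}}\,.
\end{equation}

The poles in \eqref{map} are created by the screening operator
\begin{equation}\label{S}
S(u_r,\Pi_r)=\Pi_r^{-k-1}e^{\Pi_r\beta_B}e_{-k}
=\Pi_r^{-k-1}\Big(1+\frac{2\Pi_r}{k}\rho\lambda+\frac{\Pi_r^2}{k}\,\partial\rho\,\rho\Big)e^{\Pi_r\beta}e_{-k}\,,
\end{equation}
where the second form follows from \eqref{frame}. With $d$ such insertions, the free field correlator of three operators \eqref{V} is
\begin{equation}\label{OmB}
\Omega_B=d\gamma_\infty\prod_r\frac{du_r\,d\Pi_r}{\Pi_r^{k+1}}\;E(L)^{-2/k}\prod_i a_i^{\,j_i-\fm_i-1}\delta_{w_i}(\gamma-x_i)\,,\qquad L=\sum_i\ell_i[z_i]-k\sum_r[u_r]\,.
\end{equation}
The delta functions make this an $m$-form on $\cH_m$, and \eqref{poles} is the momentum conservation $\deg L=-1$. Such integrals are known to describe residues \cite{MO3,HS,KSS,KS}. We need the exact relation, which is derived from the formula of \cite{DE,BIK} in appendix \ref{app}:
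\begin{equation}\label{resB}
\Res_{\cJ}\Big\langle\prod_iV^{w_i}_{j_i,h_i}\Big\rangle=\kappa_m\int_{\cH_m}|\Omega_B|^2\,,\qquad
\kappa_m=\frac{\nu^{\frac k2-1}}{2\pi^2k^2\,\upgamma\big(\frac{k+1}{k}\big)}\bigg(\frac{k\,\nu^{-k/2}}{\pi}\bigg)^{m}.
\end{equation}
Here $\upgamma(x)=\Gamma(x)/\Gamma(1-x)$, $\nu$ is the free parameter of the WZW model, and $|dz|^2=d\,\mathrm{Re}z\;d\,\mathrm{Im}z$. The integral is defined by analytic continuation in the exponents.

The appendix shows that \eqref{resB} also holds for current descendants. We can thus multiply by the correlators of the fermions, the ghosts and the compact theory, which gives
\begin{equation}\label{resM}
\begin{aligned}
\Res_{\cJ}\mathcal M_3&=C_{S^2}\,\kappa_m\int_{\cH_m}|\Omega_\str|^2\,,\\
\Omega_\str&=d\gamma_\infty\prod_rdu_r\,d\Pi_r\;\Big\langle\prod_rS(u_r,\Pi_r)\prod_ic\,O^{(-\epsilon_i)}_{v_i}\Big\rangle_{\gamma(\infty)=\gamma_\infty}.
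\end{aligned}
\end{equation}

BRST exact insertions change $\Omega_\str$ by an exact form. To see this, use \eqref{G} to write
\begin{equation}\label{Sexact}
-kS=G_{-\frac12}\widetilde S+\partial_{\Pi_r}\big(\Pi_r^{-k}e^{\Pi_r\beta}e_{-k}\big)\,,\qquad \widetilde S=\Pi_r^{-k}\rho\,e^{\Pi_r\beta}e_{-k}\,.
\end{equation}
The state $\widetilde S$ is annihilated by $G_{r>0}$ and obeys $L_0\widetilde S=\frac12\widetilde S+\partial_{\Pi_r}(\Pi_r\widetilde S)$. Acting on \eqref{Sexact} with the BRST charge $Q$ then gives
\begin{equation}\label{QS}
[Q,S]=-\partial_{u_r}(\delta u_r\,S)-\partial_{\Pi_r}(\delta\Pi_r\,S)\,.
\end{equation}
Here $\Pi_r\delta u_r$ and $\delta\Pi_r$ are the coefficients of the double and simple pole at $u_r$ of
\begin{equation}\label{dgamma}
\delta\gamma=[Q,\gamma]=c\,\partial\gamma+\gamma_\gh\,\theta\,.
\end{equation}
Similarly, the condition $\delta(\gamma-\gamma_\infty)$ at infinity varies into a derivative in $\gamma_\infty$. Hence an insertion $\{Q,\Lambda\}$ yields a form $d\eta$, where $\eta$ is obtained by inserting $\Lambda$ and contracting the measure with the vector field \eqref{dgamma}.

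\subsection{A null state at the ramification points}

The key step is to consider the operator
\begin{equation}
Y=\frac{\theta\,\theta'}{\gamma'\,\gamma''}\,,
\end{equation}
where primes denote derivatives. We will integrate its descendants along a small circle around a simple zero $\zeta_b$ of $\gamma'$. Operators without a pole at $\gamma'=0$ drop out of such integrals. They form a submodule for the superconformal algebra, and in this subsection $\equiv$ denotes equality modulo this submodule.

For $r\geq-\frac12$, the mode $G_r$ acts on functions of the Taylor coefficients as the odd derivation
\begin{equation}
\gamma(t)\to t^{r+\frac12}\theta(t)\,,\qquad\theta(t)\to t^{r+\frac12}\gamma'(t)\,.
\end{equation}
This gives $G_{1/2}Y=-\theta/\gamma''\equiv0$ and $G_{3/2}Y=0$. Thus $Y$ is a superconformal primary, with weight $\frac12+\frac32-1-2=-1$. For such a primary, $(G_{-3/2}+2G_{-1/2}L_{-1})Y$ is the familiar null state of the $c=15$ algebra. Its integrated form is BRST exact:\footnote{This follows from $G_{-1/2}G_{-3/2}=2L_{-2}-G_{-3/2}G_{-1/2}$ and the variations
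\begin{gather*}
[Q,Y]\equiv c\,\partial Y-\partial c\,Y+\gamma_\gh Y_1,\qquad \{Q,Y_1\}\equiv c\,\partial Y_1-\tfrac12\partial c\,Y_1+\gamma_\gh\partial Y-2\partial\gamma_\gh Y,\\
\{Q,b\}=T-\partial b\,c-2b\,\partial c-\tfrac12\partial\beta_\gh\gamma_\gh-\tfrac32\beta_\gh\partial\gamma_\gh,\qquad [Q,\beta_\gh]=G+c\,\partial\beta_\gh+\tfrac32\partial c\,\beta_\gh-2b\gamma_\gh .
\end{gather*}}
\begin{equation}\label{null}
\big\{Q,\,2bY-\beta_\gh Y_1\big\}\equiv G_{-\frac12}G_{-\frac32}Y-\partial\big(2bc\,Y+\beta_\gh\gamma_\gh Y+c\beta_\gh Y_1\big)\,,\qquad Y_1=G_{-\frac12}Y\,.
\end{equation}

Let us expand the right hand side in the charge. The mode $G_{-3/2}$ is the sum of two pieces. The first is the derivation $\gamma(t)\to(\theta(t)-\theta(0))/t$, $\theta(t)\to(\gamma'(t)-\gamma'(0))/t$. The second is multiplication by $\rho\gamma'+G^\perp-\beta\theta$. Since $\gamma'Y\equiv0$ and $\theta Y=0$, we find
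\begin{equation}
\begin{aligned}
G_{-\frac32}Y&\equiv\frac{\theta'}{\gamma'}-\frac{\gamma'''\theta}{2\gamma'\gamma''}+G^\perp Y+(\text{charge }3)\,,\\
G_{-\frac12}G_{-\frac32}Y&\equiv\frac{\gamma''}{\gamma'}-\frac{\theta\,G^\perp}{\gamma'}+(\text{charge}\geq2)\,.
\end{aligned}
\end{equation}
The first term in the second line has residue one. The BRST exact operator
\begin{equation}
\mathcal N_b=\oint_{\zeta_b}\frac{dz}{2\pi i}\,G_{-\frac12}G_{-\frac32}Y
\end{equation}
therefore satisfies
\begin{equation}\label{key}
1-\mathcal N_b=\frac{\theta\,G^\perp(\zeta_b)}{2a_b}+(\text{charge}\geq2)\,.
\end{equation}

We now insert $\prod_{b=1}^m(1-\mathcal N_b)$ in the correlator \eqref{resM} and call the resulting form $\Omega_\perp$. The insertion differs from the identity by a BRST exact operator, whose primitive can be chosen symmetric in the $\zeta_b$. Hence
\begin{equation}\label{exact}
\Omega_\str=\Omega_\perp+d\eta\,.
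\end{equation}
Both $Y$ (modulo regular terms) and \eqref{dgamma} are covariant under M\"obius transformations of $x$ and of $z$. So $\eta$ is singular only where the degree of $\gamma$ drops or where two ramification points collide.

\subsection{The longitudinal correlators}

The form $\Omega_\perp$ is easy to evaluate, because the total charge in a correlator must vanish. The lowest charges in \eqref{O}, \eqref{key} and \eqref{S} are $w_i-1+\epsilon_i$, $1$ and $-2$. By \eqref{poles}, they already add up to
\begin{equation}
\sum_i(w_i-1)+2+m-2d=0\,.
\end{equation}
Only the lowest term of each operator can therefore contribute.

Let $D$ be the divisor of $\gamma'$, and define the constant $C$ by
\begin{equation}
D=\sum_s(w_s-1)[z_s]-2\sum_r[u_r]\,,\qquad \gamma'(z)=C\,\frac{\prod_s(z-z_s)^{w_s-1}}{\prod_r(z-u_r)^2}\,.
\end{equation}
The leading coefficient of $\gamma'$ is $w_sa_s$ at $z_s$ and $-\Pi_r$ at $u_r$. For any number $n$ and any divisor $B$ supported on the $z_s$, it follows that
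\begin{equation}\label{EE}
E(nD+B)\doteq E(D)^{n^2}E(B)\prod_s\Big(\frac{w_sa_s}{C}\Big)^{nB_s},\qquad
E(D)\doteq\frac C\Pi\prod_s(w_sa_s)^{\frac{w_s-1}{2}}\,.
\end{equation}
Set $\boldsymbol\epsilon=\sum_i\epsilon_i[z_i]$ and $Z=\sum_i[z_i]$. There are two contributions.
\begin{itemize}
\item The fields $\theta,\rho$ give $\Pi^2E(D+\boldsymbol\epsilon)$, where $\Pi^2$ comes from the last term of \eqref{S}. The superghosts give $E(\boldsymbol\epsilon)^{-1}$.
\item The $c$ ghosts give $E(Z)$. We also trade $(\gamma_\infty,u_r,\Pi_r)$ for the $\xi_b$ and the arguments of the delta functions. A variation of $\gamma$ is a combination of $1$, $(z-u_r)^{-1}$ and $\Pi_r(z-u_r)^{-2}$, and the variation of $\xi_b$ is its value at $\zeta_b$. The Jacobian is thus a confluent Cauchy determinant, and
\begin{equation}\label{jac}
d\gamma_\infty\prod_rdu_r\,d\Pi_r\prod_i\delta_{w_i}(\gamma-x_i)\doteq\frac{\prod_bd\xi_b}{\Pi\,E(D+Z)}\,.
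\end{equation}
\end{itemize}
By \eqref{EE}, the factor $E(D)$ cancels between the two, and their product is $\Pi\,C\prod_i(w_ia_i)^{\epsilon_i-1}$. This removes the picture dependence of \eqref{O}. We arrive at
\begin{equation}\label{Omperp}
\Omega_\perp\doteq\frac{\sqrt k}{(2\sqrt k)^m}\,\frac{C}{\Pi^{k}}\prod_sa_s^{\ell_s-H_s}\,
\Big\langle\prod_iv_i^\natural(z_i)\prod_bG^\perp(\zeta_b)\prod_re_{-k}(u_r)\Big\rangle_{\!\perp}\prod_bd\xi_b\,,
\end{equation}
where only the transverse correlator is left.

\section{Comparison with the CFT side}\label{sec:cft}

In this section, we show that \eqref{Omperp} is the integrand of conformal perturbation theory.

\subsection{The seed theory and triality}

The seed theory consists of a linear dilaton with background charge $(k-1)/\sqrt k$, currents $K^a$ of $\mathfrak{su}(2)_{k-2}$, four free fermions and the supersymmetric T$^4$ \cite{Eb,EG}. We again use $\cP$ and $e_\ell$ for the linear dilaton. Its stress tensor is $-\frac1k(\cP^2+\sigma\,\partial\cP)$, with
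\begin{equation}\label{sigma}
\sigma=k-1\quad\text{in the seed theory},\qquad \sigma=-1\quad\text{in the transverse theory}.
\end{equation}

The eight seed fermions generate $\mathfrak{so}(8)_1\supset\mathfrak{su}(2)_1^4$. Denote the four doublets of weight $\frac14$ by $\sa,\sbb,\scc,\sd$. The four free fermions are $\sa^\alpha\sbb^A$ and the torus fermions are $\scc^\alpha\sd^{\dot A}$, where $\alpha$ and $A$ are indices of $SU(2)_R$ and $SU(2)_{\rm outer}$. The sixteen spin fields are
\begin{equation}
\sa\scc:\ (\mathbf 3,\mathbf 1)\oplus(\mathbf 1,\mathbf 1),\qquad \sbb\sd:\ 2(\mathbf 1,\mathbf 2),\qquad \scc\sbb:\ (\mathbf 2,\mathbf 2),\qquad \sa\sd:\ 2(\mathbf 2,\mathbf 1)\,.
\end{equation}
As usual for long strings \cite{SW}, triality identifies $\sa\scc$ and $\sbb\sd$ with the eight transverse worldsheet fermions. The singlet $\sa\cdot\scc$ is proportional to $\lambda$, and the S$^3$ fermions are $2t^a\lambda$, where the spin $\frac12$ generators $t^a$ act on $\sa$.

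To a transverse state $v$ we associate the seed state $\tilde v$ with the same excitations and with momentum
\begin{equation}\label{elltilde}
\tilde\ell=\ell-\frac k2(w-1)=j-1+\frac k2\,.
\end{equation}
The GSO projected NS and R states together fill the NS sector of the seed theory for odd $w$, and its R sector for even $w$. These are exactly the states of the $w$-twisted sector \cite{LM2}. The seed weight of $\tilde v$ is $\tilde h=\frac{j(1-j)}k+\frac{k-2}4+\Delta$, so its orbifold weight $\frac{k(w^2-1)}{4w}+\frac{\tilde h}{w}$ equals \eqref{H}.

\subsection{The marginal operator}

The deformation proposed in \cite{Eb} is $\Phi\propto\mathcal G^{\alpha A}_{-1/2}\Psi_{\alpha A}$, times its right-moving copy. Here $\mathcal G^{\alpha A}$ are the $\mathcal N=4$ supercurrents and $\Psi_{\alpha A}$ is a BPS operator of twist 2. On the covering surface, $\Psi_{\alpha A}$ becomes $\scc_\alpha\sbb_Ae_{-k/2}$ and $\mathcal G_{-1/2}$ becomes $\mathcal G_{-1}/\sqrt2$. Up to the normalization of $\mathcal G$ and of the torus bosons $X$, the supercurrents are
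\begin{equation}\label{N4}
\mathcal G^{\alpha A}=\big[\cP\,\sa-2K^at^a\sa+(k-2)\,\partial\sa\big]^\alpha\sbb^A+k\,\sa^\alpha\partial\sbb^A+\scc^\alpha\sd_{\dot A}\partial X^{A\dot A}\,.
\end{equation}
The derivative terms combine the background charge term $(k-1)\partial(\sa\sbb)$ with the term cubic in the fermions, which is $\sa\,\partial\sbb-\partial\sa\,\sbb$. As a check, their coefficients are the ones that make $\mathcal G$ primary for the R-currents and for the stress tensor.

The worldsheet supercurrent \eqref{G} has the same structure, with the fermions $\sa\scc$ and $\sbb\sd$. Its background charge term is $-\partial(\sa\cdot\scc)$ and its cubic term is $\sa\cdot\partial\scc-\partial\sa\cdot\scc$. Thus
\begin{equation}\label{Gperp}
G^\perp\propto\big[\cP\,\sa-2K^at^a\sa-2\,\partial\sa\big]\cdot\scc+\sbb_A\sd_{\dot A}\partial X^{A\dot A}\,.
\end{equation}

Now we use $\sbb^A(z)\sbb_A(0)=2z^{-1/2}(1+O(z^2))$ and the same OPE for $\scc$. In the OPE of \eqref{N4} with $\scc_\alpha\sbb_Ae_{-k/2}$, the term $k\,\sa\,\partial\sbb$ and the contraction of $\cP$ with $e_{-k/2}$ each contribute $-\frac k{2z}\sa(z)$. We get\footnote{Cocycles can only change the sign of the torus term, which is absorbed in the sign of the worldsheet torus fermions. The reason is that the zero modes of the seed fermions, acting on a fixed real spin field, map one $\mathbf 8$ of $SO(8)$ isometrically to another.}
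\begin{equation}
\frac{2}{\sqrt z}:\!\Big(\Big[\cP\,\sa-2K^at^a\sa+(k-2)\partial\sa-\frac kz\,\sa\Big](z)\cdot\scc+\sbb_A\sd_{\dot A}\partial X^{A\dot A}\Big)e_{-k/2}\!:+\,O(\sqrt z)\,.
\end{equation}
The mode $\mathcal G_{-1}$ picks the coefficient of $z^{-1/2}$. Expanding $\sa(z)$ turns $k-2$ into $-2$, which reproduces \eqref{Gperp}. The marginal operator therefore lifts to
\begin{equation}\label{Xi}
\Xi=\;:\!G^\perp e_{-k/2}\!:\,.
\end{equation}
In other words, $\Xi$ is the state $\tilde v$ associated with $v=G^\perp$, $\ell=0$ and $w=2$. We normalize $\Phi$ so that its left and right-moving lifts are $\Xi$ and $\bar\Xi$.

\subsection{Matching the correlators at all orders}

Let $\mathbb M_3$ be the connected large $N$ correlator of the three orbifold operators associated with the $\tilde v_i$, in the theory deformed by $\mu\int\Phi$. At order $m$ one integrates over the positions $\xi_b$ of the marginal operators, sums over covering maps and divides by $m!$. This is an integral over $\cH_m$. The covering space method \cite{LM1,LM2} gives
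\begin{equation}\label{resCFT}
\begin{aligned}
\Res\,\mathbb M_3&=\frac{\prod_i\sqrt{w_i}}{\pi\sqrt N}\Big(-\mu\sqrt{2/N}\Big)^m\int_{\cH_m}|\Omega_\CFT|^2\,,\\
\Omega_\CFT&=f\;\Big\langle\prod_i\tilde v_i^\natural(z_i)\prod_b\Xi^\natural(\zeta_b)\Big\rangle_{\rm seed}\prod_bd\xi_b\,,
\end{aligned}
\end{equation}
where the $m$-independent constant is normalized as in \cite{Eb,YP}. For $c=6k$ the anomaly factor is\footnote{We keep all marked points finite, and $C$ is then needed for M\"obius covariance. For $z_3=x_3=\infty$, the ratio $\Pi/C$ becomes the quantity called $\Pi$ in \cite{Eb,YP}.}
\begin{equation}
f=\Big(\frac C\Pi\Big)^{\frac k2}\prod_sw_s^{-\frac k4(w_s+1)}a_s^{\frac k4(w_s-1)-H_s}\,.
\end{equation}

We compare \eqref{resCFT} with \eqref{Omperp} in two steps. First consider the exponentials. The seed momenta form a divisor $\tilde L=\sum_s\tilde\ell_s[z_s]$ of degree $k-1$, and \eqref{elltilde} says that
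\begin{equation}\label{LL}
L=\tilde L+\frac k2D\,.
\end{equation}
Then \eqref{EE} gives
\begin{equation}\label{coulomb}
\frac{C}{\Pi^{k}}\,E(L)^{-2/k}\prod_sa_s^{\ell_s-H_s}\doteq f\,E(\tilde L)^{-2/k}\prod_sw_s^{\frac{kw_s}2-\ell_s}\,.
\end{equation}
The last product equals $2^{km}\prod_iw_i^{1-j_i}$.

Next consider the excitations. All fields other than $\cP$ have the same correlators on the two sides, and so do the fluctuations of $\cP$. By \eqref{LL}, the expectation values of $\cP\,dz$ differ by $\frac k2\,d\log\gamma'$. When we pass to the coordinate \eqref{tau}, $\cP\,dz$ is shifted by $\frac\sigma2\,d\log(d\tau/dz)$. By \eqref{sigma}, the difference between the two sides becomes
\begin{equation}
\frac k2\,d\log\frac{d\gamma}{d\tau}=\frac k2(w_s-1)\frac{d\tau}{\tau}\,.
\end{equation}
This affects only the zero mode. The oscillators in $v^\natural$ and in $\tilde v^\natural$ therefore have identical contractions. The argument applies also at the $\zeta_b$, since $G^\perp$ is a worldsheet primary and so $G^\perp=(G^\perp)^\natural$.

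Combining this with \eqref{exact}, \eqref{Omperp} and \eqref{coulomb}, we obtain our main result
\begin{equation}\label{main}
\Omega_\str\doteq\sqrt k\,\bigg(\frac{2^{k-1}}{\sqrt k}\bigg)^{m}\prod_{i=1}^3w_i^{1-j_i}\;\Omega_\CFT+d\eta\,.
\end{equation}
It holds for all $m$, all $w_i$ and all states $v_i$, in the NS and R sectors.

It remains to collect the constants. The zeroth order matching of \cite{YP} fixed the normalization of the operators and of the path integral to be
\begin{equation}
N(w,j)=\frac{4\sqrt N\,\nu^{\frac k2-1}w^{\frac32-2j}}{k\,\upgamma\big(\frac{k+1}k\big)}\,,\qquad
C_{S^2}=\frac{128\pi N\nu^{k-2}}{k^2\,\upgamma\big(\frac{k+1}k\big)^2}\,.
\end{equation}
We insert \eqref{main} in \eqref{resM} and drop the total derivatives. This gives
\begin{equation}
\frac{\Res_\cJ\mathcal M_3}{\prod_iN(w_i,j_i)}=\frac{\prod_i\sqrt{w_i}}{\pi\sqrt N}\bigg(\frac{2^{2k-2}\nu^{-k/2}}{\pi}\bigg)^m\int_{\cH_m}|\Omega_\CFT|^2\,.
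\end{equation}
Comparing with \eqref{resCFT}, we conclude that
\begin{equation}\label{match}
\Res_{\cJ}\mathcal M_3=\prod_iN(w_i,j_i)\,\Res\,\mathbb M_3\qquad\text{for every }m\geq0\,,
\end{equation}
provided that
\begin{equation}\label{mu}
\mu=-\frac{2^{2k-\frac52}}{\pi}\sqrt N\,\nu^{-k/2}\,.
\end{equation}
Several remarks should be made.
\begin{itemize}
\item Together with table \ref{tab}, \eqref{match} covers the four parity types O-O-O, O-E-E, E-O-O and E-E-E of \cite{YP}, for every choice of polarizations.
\item The phase in \eqref{main} depends on the sectors but not on the excitations. It cancels when each operator is of type NS-NS or R-R, which is the setting of \cite{YP}. For mixed operators, \eqref{match} holds at each order up to a constant phase that we have not determined.
\item Where the degree drops or a $\zeta_b$ meets a $z_i$, the exponents are generic and analytic continuation removes the boundary terms. Where the $\zeta_b$ meet each other, the exponents are integers and $\int|\Omega_\CFT|^2$ diverges. Dropping $d\eta$ there is our choice of contact terms. The form $\Omega_\str$ is regular at these collisions.
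\item The derivation extends to the free field integrand with $n>3$ operators. The integral over each additional $z_i$ absorbs its highest delta function and multiplies \eqref{jac} by $(w_ia_i)^{-1}$. Hence \eqref{main} holds with the overall $\sqrt k$ replaced by $k^{(n-2)/2}$ and the product running over all $n$ operators.
\end{itemize}

\subsection{Two examples}

We test \eqref{main} against the fermionic correlators of \cite{YP}, which were found by a different method. In both examples $z_i=x_i=(0,1,\infty)$.

\subsubsection*{E-O-O at first order}

Take $(w_1,w_2,w_3)=(2,1,1)$, with $v_1=2k\lambda e_{\ell_1}$ and two ground states. Then $\cJ=2$ and
\begin{equation}
\gamma=\frac{(1-u)z^2}{z-u},\qquad \zeta=2u,\qquad \xi=4u(1-u),\qquad (a_1,a_2,a_3)=\Big(\frac{u-1}{u},\frac{1-2u}{1-u},\frac1{1-u}\Big).
\end{equation}
The nine fermionic correlators in \cite{YP} are generated by $X_{13}^2=(1-y_1+y_1y_3)^2$, and a shift $h_i\to h_i\pm1$ multiplies $\Omega_B$ by $a_i^{\mp1}$. Their sum is
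\begin{equation}\label{ex1}
\Omega_\str\doteq k\Big(\frac{j_1-k}{u}+2j_3+k-2\Big)u^{j_1+\fm_1-1}(1-u)^{H_2+H_3-H_1-1}(1-2u)^{j_2-\fm_2-1}du\,.
\end{equation}
On the CFT side, $\Xi^\natural=\Xi-\frac{\gamma'''}{2\gamma''}\lambda e_{-k/2}$. Its contraction with $\lambda(0)$ is
\begin{equation}
\frac1\zeta\Big(\frac{j_1-k}{\zeta}+\frac{j_2-1+\frac k2}{\zeta-1}\Big)\,.
\end{equation}
Multiplying by $2k\,f\,\zeta^{\tilde\ell_1}(1-\zeta)^{\tilde\ell_2}d\xi$ and by the constant in \eqref{main}, we recover \eqref{ex1} exactly.

\subsubsection*{O-O-O at second order}

Take three ground states with $w_i=1$, and choose $\ell_1=\ell_2=-1$ to make the integrals elementary. The maps are $\gamma=\alpha z+\text{const}+u(1-u)(1-\alpha)/(z-u)$, and
\begin{equation}
\begin{gathered}
\Omega_B\doteq[u(1-u)]^{-k-2}(1-\alpha)^{-k-1}\alpha^{-k-4-\frac2k}\,du\,d\alpha\,,\\
a_1=\alpha-(1-\alpha)\frac{1-u}{u}\,,\qquad a_2=\alpha-(1-\alpha)\frac{u}{1-u}\,.
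\end{gathered}
\end{equation}
We put the first operator in picture $0$. The two integrands are
\begin{equation}
\sqrt k\,\frac{\Omega_\str}{\Omega_B}\doteq(k+2)a_1-2\,,\qquad
\sqrt k\,\frac{\Omega_\perp}{\Omega_B}\doteq\frac{k+4}{2\alpha}\,a_1a_2-a_1-a_2+\frac{1-\alpha}{k\alpha}\,,
\end{equation}
where the second one involves the central term of $\langle G^\perp G^\perp\rangle$. They are different functions. However, their averages over $0<u,\alpha<1$ with the weight $\Omega_B$ are ratios of Euler beta functions, and both equal $2k/(2k^2+3k+2)$, as required by \eqref{exact}.

\section{Discussion}\label{sec:disc}

We have shown that the residues of the exact three point correlators of long strings and the terms of conformal perturbation theory have the same integrands up to total derivatives. The marginal operator arises from the identity operator of the worldsheet. At a ramification point the identity is BRST equivalent to the transverse supercurrent \eqref{key}, and triality turns the latter into the $\mathcal N=4$ deformation \eqref{Xi}. No special identities of covering maps are needed beyond \eqref{EE} and \eqref{jac}.

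Section \ref{sec:corr} uses only that the transverse theory is superconformal with $c=12$. It therefore applies to any type II background AdS$_3\times X$ with pure NS-NS flux, with the deformation defined by \eqref{Xi}.

Several questions remain open. Firstly, we fixed the contact terms by dropping total derivatives, and we have not shown that space-time supersymmetry alone forces this choice. The analogous problem in flat space is discussed in \cite{GS}. Secondly, for $n>3$ our result concerns the free field integrand. The formulae of \cite{IKT1,IKT2} should allow one to extend \eqref{resB} to that case. Thirdly, the identity \eqref{key} is local, so we expect it to be useful at higher genus, where one must also deal with the sum over spin structures. Finally, the residues do not by themselves determine the full correlators, and a definition of the dual CFT beyond conformal perturbation theory is still missing.

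\appendix

\section{Residues in the $SL(2,R)$ WZW model}\label{app}

In this appendix, we derive \eqref{resB}. At level $k+2$, the result of \cite{DE,BIK} is
\begin{equation}
\Big\langle\prod_iV^{w_i}_{j_i,h_i}\Big\rangle=\int\prod_i\frac{d^2y_i}{\pi}\,\big|y_i^{\,j_i-\fm_i-1}\big|^2F(y)\,,
\end{equation}
where, for even and odd $\sum_iw_i$ respectively,
\begin{equation}\label{F}
F=\mathsf D_{\rm even}\Big|X_\varnothing^{\cJ-k-2}\prod_{i<l}X_{il}^{\cJ-2j_i-2j_l}\Big|^2,\qquad
F=\mathsf D_{\rm odd}\Big|X_{123}^{\frac k2+1-\cJ}\prod_iX_i^{\cJ-2j_i-\frac k2-1}\Big|^2.
\end{equation}
The polynomials $X_I$ are described below. With $\mathcal A=\nu^{1-\cJ}/\big(2\pi^2\upgamma(\frac{k+1}k)\big)$, the constants are
\begin{equation}\label{DD}
\mathsf D_{\rm even}=-\mathcal A\,\mathsf G(1-\cJ)\prod_i\frac{\mathsf G(2j_i-\cJ)}{\mathsf G(1-2j_i)},\qquad
\mathsf D_{\rm odd}=-\mathcal A\,\mathsf G\big(1+\tfrac k2-\cJ\big)\prod_i\frac{\mathsf G(2j_i-\cJ-\frac k2)}{\mathsf G(1-2j_i)}\,.
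\end{equation}
The double Gamma function is normalized by $\mathsf G(-1)=1$ and obeys
\begin{equation}\label{shift}
\mathsf G(x+1)=\upgamma\big(-\tfrac{x+1}k\big)\mathsf G(x),\qquad \mathsf G(x-k)=\frac{\upgamma(x+1)}{k^{2x+1}}\,\mathsf G(x),\qquad \mathsf G(x)=\mathsf G(-x-1-k)\,.
\end{equation}
We used the first and third relations to write $\mathsf D_{\rm odd}$ symmetrically. Let $F_m(y)$ be the integral of $|\Omega_B|^2$ with each $|a_i^{j_i-\fm_i-1}|^2$ replaced by $\delta^2(y_i-a_i)$. Then \eqref{resB} follows from
\begin{equation}\label{goal}
\Res_\cJ F=\mathcal A\,k^{m-2}\pi^{3-m}F_m\,.
\end{equation}
Both sides are M\"obius covariant, so we may choose $|z_{il}|=|x_{il}|=1$.

For $m=0$, \eqref{EE} and \eqref{jac} give
\begin{equation}
\Omega_B\doteq\Big(\frac C\Pi\Big)^{\frac{k+2}2}\prod_iw_i^{1-j_i-\frac{k+2}4(w_i+1)}a_i^{\frac{k+2}4(w_i-1)-h_i}\,,
\end{equation}
and \eqref{resB} is eq.\ (3.20) of \cite{Eb}, see also \cite{YP}. From now on $m\geq1$.

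\subsection{Removing the spectral flow}

Write $\gamma=p/q$. The conditions in \eqref{map} are linear,
\begin{equation}\label{lin}
p-x_iq=O\big((z-z_i)^{w_i}\big)\,.
\end{equation}
We use the following description of $X_I$ \cite{IKT1,IKT2}. Take the Taylor coefficients constrained by \eqref{lin}, together with the linear forms $(a_i-y_i)q(z_i)$ for $i\in I$. Up to a phase, $X_I$ is their determinant on the pairs $(p,q)$ of the degree for which the system is square.\footnote{No further constant appears. For example, at $(0,1,\infty)$ and for $\sum_iw_i=2d_0$, the determinant for $I=\varnothing$ is $\det\binom el$ with $0\leq l<w_2$ and $e\in[0,d_0-w_3)\cup[w_1,d_0)$. This Vandermonde determinant is the product of Barnes functions $|P_w|$ of \cite{DE}.}

Let $d_0=\lfloor\frac12\sum_iw_i\rfloor$. The system \eqref{lin} has no solution of degree below $d_0$. In the even case this is the statement $X_\varnothing\neq0$. In the odd case it follows from the same statement with the largest $w_i$ lowered by one. The solutions form a $\mathbb C[z]$-module of rank two. It has a basis $\mathbf s_1,\mathbf s_2$ with independent leading coefficients and with
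\begin{equation}\label{W}
\mathbf s_1\wedge\mathbf s_2=W(z)=\prod_i(z-z_i)^{w_i}\,.
\end{equation}
The degrees must then be $(d_0,d_0)$ in the even case, which is the pencil of \cite{IKT1}, and $(d_0,d_0+1)$ in the odd case. We write $(p,q)=A\mathbf s_1+B\mathbf s_2$ and $M=d-d_0$. The polynomials $(A,B)$ have degrees $(M,M)$ for $m=2M+1$, and $(M,M-1)$ for $m=2M$.

The delta functions imposing \eqref{lin} reduce $dp\,dq$ to $\mathcal I\,dA\,dB$ with a constant $\mathcal I$. Since $W$ is monic, raising the degree by one does not change $\mathcal I$. In the even case, the degree $d_0-1$ gives $\mathcal I\doteq1/X_\varnothing$. In the odd case, we rescale $\mathbf s_1$ and $\mathbf s_2$ oppositely to set $\mathcal I=1$.

The resultant $R(p,q)$ is the determinant of $(\hat p,\hat q)\mapsto p\hat q-q\hat p$ on pairs of degree $d-1$. On solutions of \eqref{lin}, this map is $W$ times the corresponding map for $(A,B)$. On the quotient it is triangular, with diagonal entries $-q(z_i)$. Therefore
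\begin{equation}
R(p,q)\doteq\mathcal I^{-1}R(A,B)\prod_iq(z_i)^{w_i}\,.
\end{equation}
For monic $q$ we also have
\begin{equation}\label{partial}
dp\,dq\doteq d\gamma_\infty\prod_rdu_r\,d\Pi_r\prod_{r<r'}u_{rr'}^2\,,\qquad R(p,q)\doteq\Pi\prod_{r<r'}u_{rr'}^2\,,
\end{equation}
and $\delta_{w_i}(\gamma-x_i)=q(z_i)^{w_i}\delta_{w_i}(p-x_iq)$. With $[dA\,dB]$ the projective measure, \eqref{OmB} becomes
\begin{equation}
\Omega_B\doteq\mathcal I^{k+2}\,[dA\,dB]\,R(A,B)^{-k-1}\prod_iq(z_i)^{2j_i-2}a_i^{\,j_i-\fm_i-1}\,.
\end{equation}

By \eqref{W}, the linear map from $(A(z_i),B(z_i))$ to $(a_iq(z_i),q(z_i))$ has determinant of modulus one. Let $n_i\cdot(t_i,1)$ be the preimage of $(y_i,1)$. Then $dt_i\doteq dy_i/n_i^2$ and $(a_i-y_i)q(z_i)\doteq n_i\big(A(z_i)-t_iB(z_i)\big)$. It follows that $F_m=\big|\mathcal I^{k+2}\prod_in_i^{-2j_i}\big|^2I(t)$, with
\begin{equation}
I(t)=\int\Big|[dA\,dB]\,R(A,B)^{-k-1}\prod_iB(z_i)^{2j_i-2}\Big|^2\prod_i\delta^2\Big(t_i-\frac{A(z_i)}{B(z_i)}\Big)\,.
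\end{equation}
The determinants become
\begin{equation}
X_{il}\doteq X_\varnothing\, n_in_l\,t_{il}\,,\qquad X_i\doteq n_i\,,\qquad X_{123}\doteq n_1n_2n_3\,U\,,\qquad U=\sum_i\frac{t_i}{\prod_{l\neq i}z_{il}}\,.
\end{equation}
So \eqref{F} has the same prefactor as $F_m$, and \eqref{goal} reduces to
\begin{equation}\label{goal2}
\mathcal A\,k^{m-2}\pi^{3-m}I(t)=
\begin{cases}
\Res_\cJ\mathsf D_{\rm even}\prod_{i<l}|t_{il}|^{2(\cJ-2j_i-2j_l)},& m\text{ odd},\\[2pt]
\Res_\cJ\mathsf D_{\rm odd}\,|U|^{k+2-2\cJ},& m\text{ even}.
\end{cases}
\end{equation}

\subsection{The integrals}

We need the complex beta integral and the Dotsenko-Fateev integral \cite{DF},
\begin{align}
\int\prod_{r=1}^nd^2c_r\,|c_r|^{2b_r-2}\,\delta^2\Big(U-\sum_rc_r\Big)&=\pi^{n-1}\frac{\prod_r\upgamma(b_r)}{\upgamma(\sum_rb_r)}\,|U|^{2\sum_rb_r-2}\,,\label{beta}\\
\frac1{n!}\int\prod_{r=1}^nd^2u_r\prod_{i,r}|u_r-z_i|^{2b_i-2}\prod_{r<r'}|u_{rr'}|^{-4k}&=\pi^n\prod_{r=1}^n\frac{\upgamma(-rk)}{\upgamma(-k)}\prod_{i=1}^3\upgamma\big(b_i-(r-1)k\big)\,,\label{DF}
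\end{align}
where $\sum_ib_i=1+2(n-1)k$ in the second line. From \eqref{shift} we also have
\begin{equation}\label{Gres}
\begin{aligned}
\mathsf G(-1-nk-\varepsilon)&\sim-\frac1\varepsilon\,k^{n+n(n-1)k}\prod_{r=1}^{n-1}\upgamma(-rk)\qquad(n\geq1)\,,\\
\frac{\mathsf G(1-2j+nk)}{\mathsf G(1-2j)}&=\prod_{r=1}^nk^{3-4j+2rk}\,\upgamma(2j-1-rk)\,.
\end{aligned}
\end{equation}
Below we set $n=M-1$, denote by $\varepsilon$ the distance of $\cJ$ from the pole, and define
\begin{equation}
\mathsf T_n=\prod_{r=1}^n\upgamma(-rk)\prod_i\upgamma(2j_i-1-rk)\,.
\end{equation}
At the pole, the third relation in \eqref{shift} turns each numerator inside the products in \eqref{DD} into $\mathsf G(1-2j_i+nk)$.

\subsubsection*{Parity odd}

Here $m=2n+2$. Take $B$ monic and write
\begin{equation}\label{AB}
\frac AB=A_1z+A_0+\sum_{r=1}^n\frac{c_r}{z-u_r}\,.
\end{equation}
As in \eqref{partial}, $[dA\,dB]R^{-k-1}\doteq dA_1dA_0\prod_rdu_r\,dc_r\,c_r^{-k-1}\prod_{r<r'}u_{rr'}^{-2k}$. The integrals over $A_0$ and $A_1$ leave one delta function, which imposes $U=\sum_rc_r/\prod_i(z_i-u_r)$. After rescaling $c_r$ by $\prod_i(z_i-u_r)$, the integral factorizes into \eqref{beta} with $b_r=-k$ and \eqref{DF} with $b_i=2j_i-1-k$. For $n\geq1$, this and \eqref{Gres} give
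\begin{equation}
I=\pi^{2n-1}\frac{\mathsf T_n}{\upgamma(-nk)}\,|U|^{-2nk-2}\,,\qquad \Res_\cJ\mathsf D_{\rm odd}=\mathcal A\,k^{2n}\frac{\mathsf T_n}{\upgamma(-nk)}\,,
\end{equation}
in agreement with \eqref{goal2}. For $n=0$ we have $I=\delta^2(U)$, $\mathsf D_{\rm odd}=-\mathcal A$ and $|U|^{-2-2\varepsilon}\sim-\frac\pi\varepsilon\delta^2(U)$, which agrees as well.

\subsubsection*{Parity even}

Here $m=2n+3$. For $n\geq0$, invariance under $SL(2)$ acting on $(A,B)$ implies that $I=I_0\prod_{i<l}|t_{il}|^{2(\cJ-2j_i-2j_l)}$. We evaluate $I_0$ at $t_i=z_i=(0,1,\infty)$. The third delta function then lowers the degree of $B$, so $A/B$ is again of the form \eqref{AB}. Together with the resultant it leaves an extra weight $|A_1|^{2(2j_3-2-k)}$. The other two delta functions fix $A_0$ and impose $1=A_1+\sum_rc_r/(u_r(1-u_r))$.

After rescaling $c_r$, the integral over $A_1$ and the $c_r$ is of the form \eqref{beta}. It gives
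\begin{equation}
\pi^n\,\upgamma(-k)^n\,\frac{\upgamma(2j_3-1-k)}{\upgamma(2j_3-1-(n+1)k)}\,.
\end{equation}
The integral over the $u_r$ is \eqref{DF} with $b_{1,2}=2j_{1,2}-1-k$ and $b_3=2j_3-1-2k$. Using also \eqref{Gres}, we find
\begin{equation}
I_0=\pi^{2n}\,\mathsf T_n\,,\qquad\Res_\cJ\mathsf D_{\rm even}=\mathcal A\,k^{2n+1}\,\mathsf T_n\,,
\end{equation}
in agreement with \eqref{goal2}.

Finally, for $m=1$ we have $I=\delta^2(t_{12})\delta^2(t_{13})$ and $\mathsf D_{\rm even}=-\mathcal A\,k^{-1}\prod_i\upgamma(2-2j_i)$. The pole now comes from the region where the three $t_i$ coincide. The integral over their overall scale gives $-\pi/\varepsilon$, and the integral over their ratio is \eqref{beta}. Thus
\begin{equation}
\prod_{i<l}|t_{il}|^{2(\cJ-2j_i-2j_l)}\sim-\frac{\pi^2}{\varepsilon}\prod_i\upgamma(2j_i-1)\,\delta^2(t_{12})\,\delta^2(t_{13})\,,
\end{equation}
and \eqref{goal2} follows from $\upgamma(x)\upgamma(1-x)=1$.

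\subsection{Descendants}

Current modes at $z_i$ can be viewed as traceless matrices of Laurent series acting on $(p,q)$. The modes that do not raise the level in the flowed representation are those preserving the local solutions of \eqref{lin}. With $g=(\mathbf s_1,\mathbf s_2)$, they are the matrices $gTg^{-1}$ with $T$ regular at $z_i$.

For constant $T$ and $n\geq1$, the matrix $(z-z_i)^{-n}gTg^{-1}$ is bounded at infinity, because the degrees of $\mathbf s_1$ and $\mathbf s_2$ differ by at most one. It therefore defines a Ward identity. It acts as a creation mode at $z_i$ and does not raise the level at the other two points. By induction on the total level, these identities reduce any correlator of descendants to correlators of primaries (see also section 9 of \cite{IKT2}). They hold on both sides of \eqref{resB}, since the screening operator commutes with the currents up to total derivatives. Hence \eqref{resB} holds for descendants.

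\end{document}
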